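\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Entropy of reaction--diffusion steady states]{The entropy of reaction--diffusion steady states and the massive Gaussian free field}
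\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles on the $d$-dimensional discrete torus of side $n$ are stirred by nearest-neighbor transpositions at rate $n^2$, and are created and destroyed at local rates of order one. The stationary law of this Glauber--Kawasaki dynamics is in general neither reversible nor explicit. We determine how far it is from a product measure, for all positive finite-range rates whose reaction term has a single nondegenerate zero. For $d\le3$ the relative entropy converges to an explicit constant, the two measures are contiguous, and their likelihood ratio is asymptotically that of two Gaussian fields. Outside degenerate cases, the entropy has order $\log n$ for $d=4$ and $n^{d-4}$ for $d\ge5$, and the measures are then asymptotically singular. The previous bounds, obtained for one model with weak interaction, were $\log n$ for $d=2$ and $n^{d-2}$ for $d\ge3$.
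\end{abstract}

\maketitle

\section{Introduction}

Let us first describe the problem informally. Put at most one particle on each site of a large discrete torus. Let neighboring sites swap their contents very quickly. On a much slower clock, let each site change its state at a rate that depends on what it sees nearby. The swaps preserve every Bernoulli product measure, and the flips select a density. One therefore expects the stationary state to resemble independent coin tosses at that density.

The resemblance cannot be perfect. Each flip correlates a few nearby sites, and the swaps carry these correlations across the torus before they die out. Any two sites end up weakly dependent. On the scale of the central limit theorem this is visible as a correction to white noise, whose covariance is a multiple of that of the massive Gaussian free field. For one model with weak interaction and $d\le3$, this was proved by Gon\c{c}alves, Jara, Marinho and Menezes \cite{GJMM}.

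They also observed that the limiting field is absolutely continuous with respect to white noise in these dimensions. This raises the question of whether the same is true of the particle system. Does the relative entropy of the stationary state with respect to the product measure stay bounded as the torus grows? If so, does the Gaussian field account for all of it? A central limit theorem cannot decide this, since it sees only finitely many linear statistics. The entropy bounds of \cite{GJMM} diverge as soon as $d\ge2$.

We show that the answer to both questions is yes for $d\le3$, with no assumption of weak interaction or monotonicity. We also find the order of growth of the entropy in every higher dimension.

\subsection{Formal description of the model}

Let $\TT_n=(\ZZ/n\ZZ)^d$ and $N=n^d$. For $\eta\in\{0,1\}^{\TT_n}$, let $\eta^x$ be $\eta$ with the value at $x$ flipped, and let $\eta^{xy}$ be $\eta$ with the values at $x$ and $y$ exchanged. Write
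\[
\nabla_xg(\eta)=g(\eta^x)-g(\eta),\qquad \nabla_{xy}g(\eta)=g(\eta^{xy})-g(\eta).
\]
For a nearest-neighbor edge $e=\{x,y\}$ we write $\eta^e$ and $\nabla_e$. Translations are denoted by $\tau_x$.

Fix a function $c:\{0,1\}^{\ZZ^d}\to(0,\infty)$ that depends only on the sites in $[-r,r]^d$, and put $c_x=\tau_xc$. The process has generator
\[
L=\cS+\cG,\qquad \cS=n^2\sum_e\nabla_e,\qquad \cG=\sum_xc_x\nabla_x .
\]
It is irreducible. Its stationary law $\mu=\mu_n$ is therefore unique, positive and translation invariant.

Let $h=(1-2\eta_0)c$, and let $F(s)$ be the mean of $h$ under the Bernoulli product measure of density $s$. The hydrodynamic equation is $\partial_tu=\Delta u+F(u)$; see \cite{DFL}. Note that $F$ is a polynomial with $F(0)>0>F(1)$. The following is assumed throughout.

\begin{asmp}\label{asmp}
$F$ has exactly one zero $\rho$ in $[0,1]$, and $\gamma:=-F'(\rho)>0$.
\end{asmp}

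Let $\nu=\nu_n$ be the Bernoulli product measure of density $\rho$. Our objects of study are
\[
f=f_n=\frac{d\mu}{d\nu},\qquad H=H(\mu\mid\nu)=\E_\mu\log f .
\]
We will use the trivial bound $H\le CN$ without comment.

\subsection{Notation and definitions}

Put $\chi=\rho(1-\rho)$ and $\omega_x=(\eta_x-\rho)/\sqrt\chi$. For a function $\varphi$ on the continuous torus $\TT^d$, the fluctuation field is
\[
X(\varphi)=N^{-1/2}\sum_x\varphi(x/n)\,\omega_x .
\]
For $k\in\ZZ^d$ let $e_k(s)=e^{-2\pi ik\cdot s}$ and $X_k=X(e_k)$. Define
\[
\sigma=\frac{\E_\nu c}{2\chi}-\gamma,\qquad \lambda_k=4\pi^2|k|^2,\qquad \kappa_k=\frac{\sigma}{\lambda_k+\gamma}>-1 .
\]

\begin{defn}[The limiting field]
Let $\mathbf Q$ be the law of white noise on $\TT^d$. Let $\mathbf P$ be the law of the centered real Gaussian field under which $X(\varphi)$ has variance $\sum_k(1+\kappa_k)|\hat\varphi(k)|^2$. Put
\[
\Lambda_M(X)=\prod_{|k|_\infty\le M}(1+\kappa_k)^{-1/2}\exp\left(\frac{\kappa_k|X_k|^2}{2(1+\kappa_k)}\right).
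\]
\end{defn}

If $\sigma>0$, then $\mathbf P$ is the law of white noise plus an independent massive Gaussian free field. If $d\le3$, then $\sum_k\kappa_k^2<\infty$. By Kakutani's theorem $\mathbf P$ and $\mathbf Q$ are then equivalent, and $\Lambda_M\to\Lambda:=d\mathbf P/d\mathbf Q$ in $L^1(\mathbf Q)$.

The products $\omega_S=\prod_{x\in S}\omega_x$ form an orthonormal basis of $L^2(\nu)$, whose inner product we write as $\ip\cdot\cdot$.

\begin{defn}[Polynomials]
A \emph{polynomial} is a function $P=\sum_SP_S\omega_S$ whose degree is bounded by a constant depending only on $d$ and $r$. It has \emph{order at least $j$} if $P_S=0$ whenever $|S|<j$. It is \emph{invariant} if it is fixed by all translations. Put
\[
\|P\|=\Big(\sum_{S\ne\emptyset}P_S^2\Big)^{1/2},\qquad \|P\|_1=\sum_S|P_S|,\qquad [P]=\max_x\sum_{S\ni x}|P_S| .
\]
\end{defn}

Constants $C$ depend only on $d$ and the rate function, unless further parameters appear as subscripts. We always take $n$ large in terms of all other parameters. The following bounds are immediate:
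\begin{gather*}
\|P\|\le\sqrt N[P],\qquad \sup|P|\le C\|P\|_1,\qquad \|PQ\|_1\le C\|P\|_1\|Q\|_1,\\
\sum_x\E_\nu(\nabla_xP)^2\le C\|P\|^2 .
\end{gather*}
For invariant $P$, the quantities $N[P]$ and $\|P-P_\emptyset\|_1$ are comparable.

Finally, we need two sequences,
\[
a_n=\begin{cases}1,&d\le3,\\ \log n,&d=4,\\ n^{d-4},&d\ge5,\end{cases}
\qquad\qquad
b_n=\begin{cases}n^{-1},&d=1,\\ n^{-2}\log n,&d=2,\\ n^{-2},&d\ge3.\end{cases}
\]
They satisfy $Nb_n^2\le Ca_n$, and $Nb_n^2\to0$ when $d\le3$.

\section{Main results}

The first result holds in every dimension.

\begin{thm}\label{thm:bound}
There is a constant $C$ such that $H(\mu_n\mid\nu_n)\le Ca_n$.
\end{thm}

In particular the entropy is bounded for $d\le3$. In that case we can identify the stationary state up to an error that vanishes in total variation.

\begin{thm}\label{thm:limit}
Let $d\le3$.
\begin{enumerate}[(i)]
\item For every Riemann integrable real $\varphi$, the law and the second moment of $X(\varphi)$ under $\mu_n$ converge to those under $\mathbf P$.
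\item We have
\[
\lim_{n\to\infty}H(\mu_n\mid\nu_n)=H(\mathbf P\mid\mathbf Q)=\frac12\sum_{k\in\ZZ^d}\big(\kappa_k-\log(1+\kappa_k)\big).
\]
\item For every $\e>0$,
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\nu_n\big(|f_n-\Lambda_M(X)|>\e\big)=0 .
\]
The sequences $\mu_n$ and $\nu_n$ are mutually contiguous, and their total variation distance converges to that between $\mathbf P$ and $\mathbf Q$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:shannon}
Let $\rho_n=\E_\mu\eta_0$. Part (i) gives $N(\rho_n-\rho)^2\to0$. Part (ii) then says that the Gibbs--Shannon entropy of $\mu_n$ equals
\[
-N\big(\rho_n\log\rho_n+(1-\rho_n)\log(1-\rho_n)\big)-H(\mathbf P\mid\mathbf Q)+o(1).
\]
\end{rmk}

The last result shows that Theorem \ref{thm:bound} is sharp and that four is the critical dimension.

\begin{thm}\label{thm:high}
Suppose that $d=4$ and $\sigma\ne0$, or that $d\ge5$ and $\mu_n\ne\nu_n$ for all large $n$. Then $H(\mu_n\mid\nu_n)\ge a_n/C$ for large $n$, and the total variation distance between $\mu_n$ and $\nu_n$ tends to one.
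\end{thm}

We do not determine the leading constant for $d\ge4$.

\subsection{Existing literature and comparison with earlier entropy bounds}

The model is due to De Masi, Ferrari and Lebowitz \cite{DFL}, who derived its hydrodynamic limit and studied its Gaussian fluctuations. Jara and Menezes \cite{JM1,JM2} made Yau's relative entropy method \cite{Yau} quantitative. Their bound on the entropy at a fixed time is of order $1$, $\log n$ and $n^{d-2}$ for $d=1$, $d=2$ and $d\ge3$ respectively. See \cite{LS} for a recent development of this approach for gradient exclusion processes.

The closest work to ours is \cite{GJMM}, which obtains bounds of those same orders in the stationary state. It treats the rates
\[
c(\eta)=\Big(\alpha+\frac{\theta}{2d}\sum_{|y|=1}\eta_y\Big)(1-\eta_0)+\beta\eta_0
\]
with $|\theta|$ small, and deduces the central limit theorem for $d\le3$. Here $F(s)=(\alpha+\theta s)(1-s)-\beta s$ and $\sigma=\theta(1-\rho)$. Assumption \ref{asmp} holds for all $\alpha,\beta>0$ and $\theta>-\alpha$. For this model, then, our results remove the smallness condition. They also replace $\log n$ in dimension two and $n$ in dimension three by an exact finite limit, and $n^{d-2}$ in higher dimensions by the true order.

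Derrida, Lebowitz and Speer \cite{DLS} found the analogue of Remark \ref{rmk:shannon} for one-dimensional symmetric exclusion between two reservoirs, by a formal expansion. Bodineau and Dagallier \cite{BD} proved it for small density differences. They ran Yau's method with a reference measure tilted by a quadratic form. Corrected reference measures appear earlier in \cite{FUY}. The critical case $F'(\rho)=0$, which we exclude, is studied in one dimension in \cite{DL,CLT}.

Our argument also uses a correction. It is given by a resolvent equation of the kind used by Kipnis and Varadhan \cite{KV}. However, it enters only as a test function for the dissipation, and the reference measure remains the product measure. As a result we need no functional inequality for an interacting measure.

\section{Properties of polynomials and of the corrector}

\subsection{Polynomials under a measure of small entropy}

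The first lemma is our substitute for exponential moment bounds. The idea of revealing the sites one at a time and applying Pinsker's inequality is Marton's \cite{Marton}.

\begin{lemma}\label{lem:compare}
For every polynomial $P$,
\[
|\E_\mu P-\E_\nu P|\le C\big(\|P\|\sqrt H+[P]H\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Order the sites. Let $\alpha_x$ be the conditional mean of $\omega_x$ under $\mu$, given the earlier sites. The chain rule for entropy and Pinsker's inequality give $\sum_x\E_\mu\alpha_x^2\le H/(2\chi)$.

For nonempty $T$, put $P^T=\sum_AP_{A\cup T}\,\omega_A$. The sum is over the sets $A$, possibly empty, whose sites all precede $\min T$. Then
\[
P=P_\emptyset+\sum_x\omega_xP^{\{x\}},\qquad P^T=P_T+\sum_{y<\min T}\omega_yP^{T\cup\{y\}},
\]
and $P^{T\cup\{y\}}$ depends only on the sites before $y$. Let $Z_j=\sum_{|T|=j}\E_\mu(P^T)^2$. The first identity and Cauchy--Schwarz give $|\E_\mu P-P_\emptyset|\le C\sqrt{HZ_1}$.

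In the second identity write $\omega_y=(\omega_y-\alpha_y)+\alpha_y$. The terms with $\omega_y-\alpha_y$ are martingale increments, and they contribute at most $CZ_{j+1}$ to $Z_j$. For the other terms note that $|P^{T\cup\{y\}}|\le C\sum_{S\supseteq T\cup\{y\}}|P_S|$. This matrix, indexed by $(T,y)$, has row and column sums at most $C[P]$. By Schur's test,
\[
Z_j\le C\big(\|P\|^2+Z_{j+1}+[P]^2H\big).
\]
Since $Z_j=0$ beyond the degree of $P$, we get $Z_1\le C(\|P\|^2+[P]^2H)$.
\end{proof}

\begin{lemma}\label{lem:third}
If $P,Q,U$ are invariant polynomials of order at least one, then
\[
|\E_\nu PQU|\le C\big([P]\,\|Q\|\,\|U\|+\|P\|\,[Q]\,\|U\|+\|P\|\,\|Q\|\,[U]\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:third}]
The moment $\E_\nu\omega_A\omega_B\omega_S$ is bounded. It vanishes unless every site of the union lies in at least two of the sets. In that case any two of the sets determine the third up to $C$ choices.

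Consider first the triples that intersect pairwise. For fixed $A$, the sum of $|U_S|$ over the possible $(B,S)$ is at most $C[U]$. The same holds for fixed $B$. By Schur's test these triples contribute at most $C\|P\|\|Q\|[U]$.

In any other triple two sets are disjoint, say $A$ and $B$. Then $S=A\cup B$. As $A$ has at least $N/|A|$ distinct translates, $|P_A|\le C\|P\|/\sqrt N$, and similarly for $Q_B$. Since $\|U\|_1\le N[U]$, we get the same bound. The other two cases are symmetric.
\end{proof}

\subsection{The resolvent of the stirring}

For $m\ge1$ let $R_m=(m-\cS)^{-1}$. This operator is self-adjoint on $L^2(\nu)$ and has norm $1/m$. It commutes with translations and preserves the space spanned by the $\omega_S$ with a given $|S|$.

\begin{lemma}\label{lem:resolvent}
Let $P$ be an invariant polynomial of order at least two with $[P]\le1$, and let $U=R_mP$. The following hold with constants independent of $m$.
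\begin{enumerate}[(i)]
\item $[U]\le C/m$.
\item $\sum_{S\ni x,y}|U_S|\le Cb_n$ for all $x\ne y$.
\item $\|\nabla_eU\|_1\le C/(n\sqrt m)$ for every edge $e$.
\item $\|U\|^2\le Ca_n$. If $d\le3$, then $\|U\|^2\le Cm^{-1/2}$. If $d\le3$ and $P$ has order at least three, then $\|U\|^2\le C/n$.
\item $[\cG U]\le C/m$ and $\|\cG U\|\le C(\|U\|+\sqrt Nb_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:resolvent}]
Let $O_A=\sum_z\omega_{A+z}$. Then $P=N^{-1}\sum_AP_AO_A$ and $\sum_A|P_A|\le N$. For (i)--(iv) we may therefore take $P=O_A$, where $j=|A|\ge2$.

Let $A_t$ be the symmetric exclusion process started from $A$, with rate one on each edge. Let $p_t(S)=\P(A_t=S)$. Then
\[
U_S=n^{-2}\int_0^\infty e^{-mt/n^2}\sum_zp_t(S+z)\,dt .
\]
Put $w(t)=(1+t)^{-d/2}+n^{-d}$. The heat kernel bound for simple random walk and Liggett's inequality \cite[Proposition VIII.1.7]{Liggett} give
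\begin{equation}\label{eq:liggett}
\P(y\in A_t)\le Cw(t),\qquad \P(B\subseteq A_t)\le\prod_{y\in B}\P(y\in A_t).
\end{equation}
Part (i) follows from $\sum_z\P(x+z\in A_t)=j$. By \eqref{eq:liggett}, $\sum_z\P(x+z,y+z\in A_t)\le Cw(t)$. Integrating gives (ii).

For (iii) we bound the gradient of $p_t$ by the growth of its entropy, as in \cite{BDKY}. Let $s(t)$ be the Shannon entropy of $p_t$. By \eqref{eq:liggett}, $s(t)\ge-j\log w(t)-C$. On the other hand, $A_t$ is a function of $j$ stirred particles, each of which performs a simple random walk. Subadditivity of entropy gives $s(t)\le-j\log w(t)+C$. Hence $s(2t)-s(t)\le C$.

Let $g(t)=\sum_{S,e}|p_t(S^e)-p_t(S)|$, and note that $g\le C$. We have
\begin{equation}\label{eq:logmean}
(b-a)\log(b/a)\ge\frac{2(b-a)^2}{a+b},\qquad a,b>0 .
\end{equation}
At most $2dj$ edges change a given $S$. So \eqref{eq:logmean} and Cauchy--Schwarz give $g(t)^2\le Cs'(t)$. Thus $\int_t^{2t}g\le C\sqrt t$, and $\int_0^Tg\le C\sqrt T$ for all $T$. It follows that
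\[
\|\nabla_eU\|_1\le n^{-2}\int_0^\infty e^{-mt/n^2}g(t)\,dt\le\frac{C}{n\sqrt m}.
\]

For (iv), self-adjointness and \eqref{eq:liggett} give
\[
\|U\|^2=\frac{N}{n^4}\int_0^\infty te^{-mt/n^2}\sum_zp_t(A+z)\,dt\le Cn^{d-4}\int_0^\infty te^{-mt/n^2}w(t)^{j-1}dt .
\]
The three bounds follow by evaluating the last integral.

For (v), expand
\begin{equation}\label{eq:hexp}
h/\sqrt\chi=\sum_{B\subseteq[-r,r]^d}h_B\,\omega_B .
\end{equation}
Here $h_\emptyset=0$, because $F(\rho)=0$. We have
\[
\cG\omega_S=\sum_{x\in S}\sum_Bh_B\,\omega_{S\setminus\{x\}}\,\omega_{x+B}.
\]
So $\|\cG\omega_S\|_1\le C$, and $[\cG Q]\le C[Q]$ for every invariant polynomial $Q$. This gives the first bound.

Now write $U=U'+U''$, where $U''$ collects the sets that contain two points within sup-distance $r$. By (ii), $[U'']\le Cb_n$, so $\|\cG U''\|\le C\sqrt Nb_n$. If $S$ occurs in $U'$, then $S\setminus\{x\}$ and $x+B$ are disjoint. Since $B\ne\emptyset$, their union determines $(S,x,B)$ up to $C$ choices. By Schur's test, $\|\cG U'\|\le C\|U\|$.
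\end{proof}

\subsection{The corrector}

Let $V$ be the function with $\ip Vg=\E_\nu\cG g$ for all $g$. Explicitly,
\[
V(\eta)=\sum_x\Big(c_x(\eta^x)\frac{\nu(\eta^x)}{\nu(\eta)}-c_x(\eta)\Big).
\]
This is the sum of the translates of a fixed local function, so it is an invariant polynomial with $[V]\le C$. It has order at least two, because $\cG1=0$ and $\E_\nu\cG\omega_x=F(\rho)/\sqrt\chi=0$. It vanishes exactly when $\mu=\nu$.

\begin{defn}[The corrector]
For $m\ge1$, put $\Phi=R_mV$ and $\Gamma=n^2\sum_e(\nabla_e\Phi)^2$.
\end{defn}

Let $P$ be an invariant polynomial of order at least two. Stationarity says that $\E_\mu\cS g=-\E_\mu\cG g$ for all $g$. Therefore
\begin{equation}\label{eq:transfer}
\E_\mu P=\E_\mu[mR_mP]+\E_\mu[\cG R_mP],\qquad \E_\nu[\cG R_mP]=\ip\Phi P .
\end{equation}
Lemmas \ref{lem:compare} and \ref{lem:resolvent} now give
\begin{equation}\label{eq:response}
|\E_\mu P-\ip\Phi P|\le C[P]\big(H+m\sqrt{a_nH}\big).
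\end{equation}

\section{The entropy bound}

\subsection{Heuristic arguments on the order of the entropy}

To first order, the stationary equation says that $f\approx1+\Phi$. The quadratic part of $\Phi$ gives the Fourier mode $k$ a weight of order $|k|^{-2}$. The entropy should therefore be of order $\sum_{0<|k|\le n}|k|^{-4}$, which is $a_n$.

The rate at which the flips produce relative entropy is much larger. It is of order $\sum_{0<|k|\le n}|k|^{-2}$, and this is the order of the bounds in \cite{JM1,JM2,GJMM}. Nearly all of this production is removed at once by the stirring. To see the entropy itself, we must cancel the two large terms against each other. We do this by completing a square around $\Phi$.

For large $m$, most of what remains is a small multiple of $H$. The exception is the contribution of finitely many Fourier modes. We control these separately, using the stability of the zero $\rho$, and we begin with them.

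\subsection{Concentration of the density profile}

The next statement is the hydrostatic limit with an exponential error bound. The method is that of \cite{KOV}; see \cite{LT} for this model in one dimension.

\begin{prop}\label{prop:static}
Let $\varphi$ be Riemann integrable and let $\vartheta>0$. Then
\[
\mu\big(|X(\varphi)|>\vartheta\sqrt N\big)\le e^{-N/C_{\varphi,\vartheta}}
\]
for all large $n$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:static}]
Let $q_\ell$ be the uniform probability on $[-\ell,\ell]^d\cap\ZZ^d$. For $\ell=\lfloor\e n\rfloor$, put
\[
\cV=\frac1N\sum_x\Big|\sum_yq_\ell(x-y)\,\tau_yh-F\big(q_\ell*\eta(x)\big)\Big| .
\]
The one- and two-block estimates (\cite{GPV,KOV}, \cite[Chapter 5]{KL}) state that, for every $C_0$,
\[
\lim_{\e\to0}\limsup_{n\to\infty}\ \sup\Big\{\E_\nu[\cV g^2]:\ \E_\nu g^2=1,\ \sum_e\E_\nu(\nabla_eg)^2\le C_0n^{d-2}\Big\}=0 .
\]

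Let $\eta_t$ be the stationary process. We have $f\le e^{CN}$, and $\cG$ has norm at most $CN$ on $L^2(\nu)$. The Feynman--Kac formula gives
\[
\log\E\, e^{\beta N\int_0^T\cV(\eta_t)dt}\le C(1+T)N+T\sup_{\E_\nu g^2=1}\Big(\beta N\E_\nu[\cV g^2]-\frac{n^2}2\sum_e\E_\nu(\nabla_eg)^2\Big).
\]
Since $\cV$ is bounded, for each $\beta$ the supremum is at most $N$ if $\e$ is small and $n$ is large. Taking $\beta$ large, we conclude that for given $T,\delta>0$, all small $\e$ and all large $n$,
\begin{equation}\label{eq:superexp}
\P\Big(\int_0^T\cV(\eta_t)\,dt>\delta\Big)\le e^{-N}.
\end{equation}

Now let $q=q_\ell*q_{\lfloor\sqrt n\rfloor}$, $v=q*\eta$ and $\cF=N^{-1}\sum_x(v(x)-\rho)^2$. For fixed $\e$, we have $\sum_x|q(x)-q_\ell(x)|\to0$ and $\sum_xq(x)^2\to0$. The discrete gradient of $q$ satisfies $n^2\sum_x|\nabla q(x)|^2\le Cn^{3/2}\ell^{-d-1}\to0$. By Assumption \ref{asmp} there is $\gamma'>0$ with $(s-\rho)F(s)\le-\gamma'(s-\rho)^2$ on $[0,1]$. Hence
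\begin{align*}
L\cF&=\frac2N\sum_x(v(x)-\rho)\Big(n^2\Delta v(x)+\sum_yq(x-y)\,\tau_yh\Big)+o(1)\\
&\le-2\gamma'\cF+2\cV+o(1),
\end{align*}
uniformly in $\eta$. By Dynkin's formula,
\[
\cF(\eta_T)\le e^{-2\gamma'T}+2\int_0^T\cV(\eta_t)\,dt+\mathcal M_T+o(1),
\]
where $\mathcal M$ is a martingale on $[0,T]$. A flip changes $\cF$ by at most $C/N$, and an exchange by at most $C/(N\ell)$. So $\mathcal M$ has jumps at most $C/N$ and predictable quadratic variation at most $C_\e T/N$.

Choose $T$ with $e^{-2\gamma'T}<\delta$. Bernstein's inequality for martingales and \eqref{eq:superexp} show that $\mu(\cF>5\delta)$ is exponentially small in $N$, for every small $\e$. Finally,
\[
\frac{|X(\varphi)|}{\sqrt N}\le C_\varphi\sqrt\cF+\frac CN\sum_{x,y}q(y)\,\big|\varphi(x/n)-\varphi((x+y)/n)\big| .
\]
The last term vanishes as $n\to\infty$ and then $\e\to0$.
\end{proof}

\subsection{The low Fourier modes}

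From now on $q$ denotes the Fej\'er kernel
\[
q(x)=\frac1N\sum_{|k|_\infty\le M}\ \prod_{i=1}^d\Big(1-\frac{|k_i|}{M+1}\Big)e^{2\pi ik\cdot x/n},
\]
and $u=q*\omega$. This kernel is a probability on $\TT_n$ with $q\le C_M/N$. Also, $\limsup_n\sum_xq(x)|x|/n$ tends to zero as $M\to\infty$. We have $|u_x|\le C$ and
\begin{equation}\label{eq:u}
\sum_xu_x^2\le\sum_{|k|_\infty\le M}|X_k|^2,\qquad \max_x|u_x|\le N^{-1/2}\sum_{|k|_\infty\le M}|X_k| .
\end{equation}

\begin{lemma}\label{lem:smooth}
Given $m\ge1$ and $\e>0$, there is an $M$ with the following property. Let $j\in\{2,3\}$, and let $P$ be an invariant polynomial of order at least $j$ with $[P]\le1$. Then $U=mR_mP$ satisfies
\[
|\E_\mu U|\le\e H+C\|U\|\sqrt H+C\,\E_\mu\sum_x|u_x|^j+C_M\big(N^{2-j}+\sqrt{H/N}\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
We may assume that $P$ is homogeneous of degree $l\ge j$. Write
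\[
U=\sum_{\mathbf x\in\TT_n^l}p(\mathbf x)\,\omega_{x_1}\cdots\omega_{x_l},
\]
where $p$ is symmetric and vanishes on tuples with a repeated entry. Let $\tilde p$ be the convolution of $p$ with $q$ in each variable. Put
\[
\tilde U=\sum_{\mathbf x}\tilde p(\mathbf x)\,\omega_{x_1}\cdots\omega_{x_l}=\sum_{\mathbf x}p(\mathbf x)\,u_{x_1}\cdots u_{x_l}.
\]
Since $[U]\le C$, the arithmetic--geometric mean inequality gives $|\tilde U|\le C\sum_x|u_x|^j$.

We have $U=\tilde U+U'-U''$. Here $U'$ is the sum with kernel $p-\tilde p$ over tuples with distinct entries, and $U''$ is the sum with kernel $\tilde p$ over the other tuples. Both are invariant polynomials.

Shifting one variable of $p$ by one lattice step changes $p$ by at most $CmN/n$ in $\ell^1$. Indeed, the tuples that have distinct entries before and after the shift are covered by Lemma \ref{lem:resolvent}(iii). The others are covered by Lemma \ref{lem:resolvent}(ii), since $b_n\le C/n$. Therefore $[U']\le Cm\sum_xq(x)|x|/n$, which is as small as we like for large $M$. Convolution with $q$ contracts $\ell^2$, so $\|U'\|\le C\|U\|$. By Lemma \ref{lem:compare}, $|\E_\mu U'|\le\e H+C\|U\|\sqrt H$.

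The mass of $|\tilde p|$ on tuples with at most $l-i$ distinct entries is at most $CN(\max q)^i\le C_MN^{1-i}$. Taking $i=1$ gives $[U'']\le C_M/N$ and $|\E_\nu U''|\le C_M$. A tuple contributes to $\E_\nu U''$ only if each of its entries is repeated. For $l\ge3$ we may then take $i=2$, which gives $|\E_\nu U''|\le C_M/N$. Lemma \ref{lem:compare} now bounds $|\E_\mu U''|$ by the last term in the statement.
\end{proof}

We next compute the action of $L$ on the field. In the notation of \eqref{eq:hexp}, put
\[
Y(\varphi)=N^{-1/2}\sum_x\varphi(x/n)\sum_{|B|\ge2}h_B\,\omega_{x+B},\qquad Y_k=Y(e_k).
\]
Since $\sum_yh_{\{y\}}=F'(\rho)=-\gamma$, there are numbers $\theta_k=\theta_k(n)$ such that
\begin{equation}\label{eq:drift}
LX_k=-\theta_kX_k+Y_k,\qquad \theta_k\to\lambda_k+\gamma .
\end{equation}

For smooth $\varphi$, let
\[
\cQ(\varphi)=n^2\sum_e|\nabla_eX(\varphi)|^2+\sum_xc_x|\nabla_xX(\varphi)|^2 .
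\]
This is an average of $N$ bounded local functions, so $[\cQ(\varphi)]\le C_\varphi/N$. Directly,
\begin{equation}\label{eq:qv}
\E_\nu\cQ(\varphi)\to\cQ_\infty(\varphi):=2\sum_k(\lambda_k+\gamma+\sigma)|\hat\varphi(k)|^2 .
\end{equation}

By the bounded differences inequality, $X(\varphi)$ and $Y(\varphi)$ are centered and subgaussian under $\nu$. The entropy inequality then gives, for any probability measure $\mu'$ and any $\varphi$,
\begin{equation}\label{eq:subg}
\E_{\mu'}\big[|X(\varphi)|^2+|Y(\varphi)|^2\big]\le C\big(1+H(\mu'\mid\nu)\big)\frac1N\sum_x|\varphi(x/n)|^2 .
\end{equation}
The point of the next lemma is that, under $\mu$, the coefficient of $H$ can be made arbitrarily small.

\begin{lemma}\label{lem:modes}
For every $k\in\ZZ^d$ and $\e>0$, we have $\E_\mu|X_k|^2\le\e H+C_{k,\e}\,a_n$. If $d\le3$ and $H$ is bounded in $n$, then $\E_\mu|X_k|^2\to1+\kappa_k$.
\end{lemma}

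\begin{proof}[Proof of Lemma \ref{lem:modes}]
We have
\[
\operatorname{Re}(\overline{X_k}Y_k)=\frac1N\sum_{x,z}\cos\Big(\frac{2\pi k\cdot(x-z)}n\Big)\sum_{|B|\ge2}h_B\,\omega_z\,\omega_{x+B}=P+P',
\]
where $P$ collects the terms with $z\notin x+B$. The polynomial $P$ is invariant and has order at least three. It has $O(N^2)$ nonzero coefficients, each of size $O(1/N)$, so $[P]\le C$ and $\|P\|\le C$. The remainder satisfies $\E_\nu P'=0$ and $[P']\le C/N$.

Use $\E_\mu L|X_k|^2=0$, and apply Lemma \ref{lem:compare} to $P'$ and $\cQ(e_k)$. This gives
\begin{equation}\label{eq:balance}
2\operatorname{Re}(\theta_k)\,\E_\mu|X_k|^2=\E_\nu\cQ(e_k)+2\E_\mu P+O_k\big(\sqrt{H/N}\big).
\end{equation}

We estimate $\E_\mu P$ through \eqref{eq:transfer}. Since $\|R_mP\|\le C/m$, Lemmas \ref{lem:compare} and \ref{lem:resolvent}(v) give
\[
|\E_\mu[\cG R_mP]|\le C\|\Phi\|+C\big(m^{-1}+\sqrt Nb_n\big)\sqrt H+CH/m .
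\]
For the other term, apply Lemma \ref{lem:smooth} with $j=3$ and a parameter $\e'>0$. For any $\vartheta>0$, by \eqref{eq:u}, \eqref{eq:subg} and Proposition \ref{prop:static},
\[
\E_\mu\sum_x|u_x|^3\le\vartheta\,\E_\mu\sum_xu_x^2+CN\mu\big(\max_x|u_x|>\vartheta\big)\le C_M\vartheta(1+H)+o(1).
\]
Hence
\[
|\E_\mu[mR_mP]|\le\e'H+C\|mR_mP\|\sqrt H+C_M\vartheta(1+H)+C_M\sqrt{H/N}+o(1).
\]

Choose $m$ large and $\e'$ small, which fixes $M$. Then choose $\vartheta$ small. Since $\|mR_mP\|\le C$ and $\|\Phi\|^2+Nb_n^2\le Ca_n$, the first claim follows from \eqref{eq:balance}.

Suppose now that $d\le3$ and $H$ is bounded. By Lemma \ref{lem:resolvent}(iv), $\|\Phi\|\le Cm^{-1/4}$, and $\|mR_mP\|\to0$ for fixed $m$. So
\[
\limsup_{n\to\infty}|\E_\mu P|\le C(m^{-1/4}+\e')+C_M\vartheta .
\]
Thus $\E_\mu P\to0$. The second claim follows from \eqref{eq:drift}, \eqref{eq:qv} and \eqref{eq:balance}.
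\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}

Write $f^e(\eta)=f(\eta^e)$, and define
\[
\cD=\sum_x\E_\nu\big(\nabla_x\sqrt f\big)^2,\qquad
\cR_m=n^2\sum_e\E_\nu\bigg[(f+f^e)\Big(\frac{f^e-f}{f^e+f}-\frac{\nabla_e\Phi}2\Big)^2\bigg].
\]
The logarithmic Sobolev inequality for the Bernoulli product measure says that $H\le C\cD$. So Theorem \ref{thm:bound} is a consequence of the following proposition.

\begin{prop}\label{prop:main}
There is an $m_0$ such that $\cD+\cR_m\le C_ma_n$ for every $m\ge m_0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\textbf{Step 1.} We start from $\E_\mu L\log f=0$. Let $c_*=\min c$. The inequality $a\log(b/a)\le b-a-(\sqrt b-\sqrt a)^2$ gives
\[
\E_\mu\cG\log f\le\E_\nu\cG f-c_*\cD=\E_\mu V-c_*\cD .
\]
By \eqref{eq:logmean}, and by expanding the square in $\cR_m$,
\[
-\E_\mu\cS\log f\ge n^2\sum_e\E_\nu\frac{(f^e-f)^2}{f^e+f}=\cR_m-2\E_\mu\cS\Phi-\tfrac12\E_\mu\Gamma .
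\]
The two left sides are equal. Moreover $V+\cS\Phi=m\Phi$ and $\E_\mu\cS\Phi=-\E_\mu\cG\Phi$. Therefore
\begin{equation}\label{eq:key}
c_*\cD+\cR_m\le\E_\mu\big[m\Phi-\cG\Phi+\tfrac12\Gamma\big].
\end{equation}
The large terms cancel in the $\nu$-mean of the right side:
\begin{equation}\label{eq:cancel}
\E_\nu\big[m\Phi-\cG\Phi+\tfrac12\Gamma\big]=-\ip V\Phi-\ip\Phi{\cS\Phi}=-m\|\Phi\|^2\le0 .
\end{equation}
It remains to compare the means under $\mu$ and $\nu$ of the three terms.

\medskip
\noindent\textbf{Step 2.} By Lemma \ref{lem:resolvent}, $\|\Phi\|+\|\cG\Phi\|\le C\sqrt{a_n}$ and $[\cG\Phi]\le C/m$. Lemma \ref{lem:compare} gives
\[
|\E_\mu\cG\Phi-\E_\nu\cG\Phi|\le CH/m+C\sqrt{a_nH}.
\]
Next apply Lemma \ref{lem:smooth} with $j=2$ to $m\Phi$. Then use \eqref{eq:u}, and apply Lemma \ref{lem:modes} to each of the finitely many modes that appear. With the parameters in both lemmas small enough, we get
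\[
|\E_\mu[m\Phi]|\le H/m+C_m\big(a_n+\sqrt{a_nH}\big).
\]

\medskip
\noindent\textbf{Step 3.} The polynomial $\Gamma$ is invariant, and $[\Gamma]\le C/m$ by Lemma \ref{lem:resolvent}(iii). Its linear part is $\ip\Gamma{X_0}X_0$, and $|\E_\mu X_0|\le C\sqrt H$ by Lemma \ref{lem:compare}. Applying \eqref{eq:response} to its part of order at least two gives
\[
|\E_\mu\Gamma-\E_\nu\Gamma|\le|\ip\Phi\Gamma|+C|\ip{X_0}\Gamma|\sqrt H+CH/m+C\sqrt{a_nH}.
\]

We have $\Gamma=\cS(\Phi^2)-2\Phi\cS\Phi$, $\cS X_0=0$ and $-\cS\Phi=V-m\Phi$. Hence
\[
\ip\Phi\Gamma=\E_\nu\big[\Phi^2(V-m\Phi)\big],\qquad \ip{X_0}\Gamma=2\E_\nu\big[X_0\Phi(V-m\Phi)\big].
\]
Let $Z$ be $\Phi$ or $X_0$. By the definition of $V$,
\[
\E_\nu[Z\Phi V]=\E_\nu\cG(Z\Phi)=\ip Z{\cG\Phi}+\ip\Phi{\cG Z}+\sum_x\E_\nu[c_x\nabla_xZ\,\nabla_x\Phi].
\]
This is at most $C\sqrt{a_n}(\|Z\|+\|\cG Z\|)$ in absolute value, and $\|X_0\|+\|\cG X_0\|\le C$. By Lemma \ref{lem:third}, $|\E_\nu\Phi^3|\le Ca_n$ and $|\E_\nu X_0\Phi^2|\le C\sqrt{a_n}$. So $|\ip\Phi\Gamma|\le C_ma_n$ and $|\ip{X_0}\Gamma|\le C_m\sqrt{a_n}$.

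\medskip
\noindent\textbf{Step 4.} Combining Steps 2 and 3 with \eqref{eq:key} and \eqref{eq:cancel},
\[
c_*\cD+\cR_m\le CH/m+C_m\big(a_n+\sqrt{a_nH}\big).
\]
Since $H\le C\cD$, for large $m$ the terms containing $H$ can be absorbed into the left side.
\end{proof}

\section{The Gaussian limit in low dimensions}

\subsection{Long-range transpositions}

In this subsection $d$ is arbitrary. Divide $\TT^d$ into $K^d$ equal half-open cubes. A \emph{block} is the set $B$ of sites $x$ with $x/n$ in one cube. The \emph{counts} are the particle numbers $z=(z_B)$ of the blocks. Write $\bar g$ for the conditional expectation of $g$ under $\nu$ given the counts, and put $\bar\mu=\bar f\nu$.

The function $\overline{\omega_S}$ is the average of $\omega_{S'}$ over the orbit of $S$ under permutations within blocks. If $|S|\ge2$ is bounded, this orbit has at least $N^2/C_K$ elements. Hence
\begin{equation}\label{eq:bar}
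\|\bar P\|\le C_K\|P\|_1/N\quad\text{for polynomials $P$ of order at least two.}
\end{equation}

Put $W_{xy}=1/|B|$ if $x\ne y$ lie in the same block $B$, and $W_{xy}=0$ otherwise. With sums over unordered pairs, let
\[
\cE_K(g)=\sum W_{xy}\,\E_\nu(\nabla_{xy}g)^2 .
\]
Given the counts, $\nu$ is a product of uniform measures, and $\cE_K$ is twice the Dirichlet form of independent Bernoulli--Laplace chains. We use two facts about the chain on one block. Its spectral gap is one \cite{DS}. Its logarithmic Sobolev inequality holds with constant at most $C\log\big(|B|^2/(z_B(|B|-z_B))\big)$ \cite{LY}. Both inequalities tensorize.

The next lemma says that $f$ responds to a transposition within a block in nearly the same way as $e^\Phi$. Put
\[
\xi_{xy}(\eta)=\sqrt{f(\eta^{xy})}\,e^{-\nabla_{xy}\Phi(\eta)/2}-\sqrt{f(\eta)} .
\]
Note that $|\nabla_{xy}\Phi|\le C[\Phi]\le C$.

\begin{lemma}\label{lem:long}
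For $m\ge m_0$, we have $\sum W_{xy}\,\E_\nu\xi_{xy}^2\le C_ma_n/K^2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:long}]
First take an edge $e$, and put $\phi=\nabla_e\Phi$. By Lemma \ref{lem:resolvent}(iii), $|\phi|\le C/n$. We have
\[
\xi_e^2\le C\frac{(f^ee^{-\phi/2}-fe^{\phi/2})^2}{f+f^e}\le C(f+f^e)\Big(\frac{f^e-f}{f^e+f}-\tanh\frac\phi2\Big)^2 .
\]
Since $|\tanh(\phi/2)-\phi/2|\le C/n^3$, Proposition \ref{prop:main} gives
\[
n^2\sum_e\E_\nu\xi_e^2\le C\cR_m+Cn^{d-4}\le C_ma_n .
\]

Now note that $\xi_{xy}=e^{\Phi/2}\nabla_{xy}\sqrt{fe^{-\Phi}}$. Join $x$ to $y$ within their block by changing one coordinate at a time. The transposition of $x$ and $y$ is a product of at most $Cn/K$ transpositions along this path, with each edge used at most twice. Each of them preserves $\nu$, and together they change $\Phi$ by at most $C$ at every stage. By Cauchy--Schwarz,
\[
\E_\nu\xi_{xy}^2\le\frac{Cn}K\sum_{e\text{ on the path}}\E_\nu\xi_e^2 .
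\]
Each edge lies on at most $C(n/K)^{d+1}$ paths, and $W_{xy}\le C(K/n)^d$. Summing proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

Let $d\le3$, so that $H$ and $\cD$ are bounded. Call the counts \emph{good} if $|z_B/|B|-\rho|\le\chi/2$ for every block.

\medskip
\noindent\textbf{Step 1.} We show that the counts carry all of the entropy:
\begin{equation}\label{eq:coarse}
\lim_{K\to\infty}\limsup_{n\to\infty}H(\mu\mid\bar\mu)=0 .
\end{equation}
On good counts, apply the logarithmic Sobolev inequality. The other counts have exponentially small probability by Proposition \ref{prop:static}, and the conditional relative entropy is always at most $N\log2$. Thus $H(\mu\mid\bar\mu)\le C\cE_K(\sqrt f)+o(1)$.

From the definition of $\xi_{xy}$,
\[
\big(\nabla_{xy}\sqrt f\big)^2\le C\xi_{xy}^2+Cf(\nabla_{xy}\Phi)^2 .
\]
Put $J_{xy}=\sum_{S\ni x,y}|\Phi_S|$. A nontrivial exchange consists of two flips, so
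\[
|\nabla_{xy}\Phi|\le|\nabla_x\Phi|+|\nabla_y\Phi|+CJ_{xy}.
\]
By Lemma \ref{lem:resolvent}, $\sum_yJ_{xy}\le C$, and $J_{xy}\le Cb_n$ for $x\ne y$. Hence $\sum W_{xy}J_{xy}^2\le CK^db_n\to0$.

Let $\Psi=\sum_x(\nabla_x\Phi)^2$. This is an invariant polynomial with $[\Psi]\le C/m^2$. The $L^4(\nu)$ and $L^2(\nu)$ norms of a polynomial are comparable, by hypercontractivity \cite[Chapter 10]{OD}. So $\E_\nu\Psi+\|\Psi\|\le C\|\Phi\|^2\le Cm^{-1/2}$. Lemma \ref{lem:compare} gives $\E_\mu\Psi\le Cm^{-1/2}$. Together with Lemma \ref{lem:long},
\[
\limsup_{n\to\infty}\cE_K(\sqrt f)\le C_m/K^2+Cm^{-1/2}.
\]
Letting $K\to\infty$ and then $m\to\infty$ proves \eqref{eq:coarse}.

\medskip
\noindent\textbf{Step 2.} We prove part (i). Let $\varphi$ be a real trigonometric polynomial, and write $Y=Y(\varphi)$. We claim that
\begin{equation}\label{eq:BG}
\E_\mu\big[e^{iX(\varphi)}Y\big]\to0 .
\end{equation}
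By \eqref{eq:subg}, $Y$ has bounded second moment under both $\mu$ and $\bar\mu$. Let $\varphi_K$ be constant on each cube and within $C_\varphi/K$ of $\varphi$. By \eqref{eq:subg}, replacing $X(\varphi)$ by $X(\varphi_K)$ in \eqref{eq:BG} costs at most $C_\varphi/K$. Replacing $\mu$ by $\bar\mu$ then costs at most $C_\varphi(\E_\nu|f-\bar f|)^{1/2}$. This is small for large $K$, by \eqref{eq:coarse} and Pinsker's inequality.

Since $X(\varphi_K)$ is a function of the counts, what remains is at most $\E_\mu|\bar Y|$. By \eqref{eq:bar}, $\bar Y\to0$ in $L^2(\nu)$. As $H$ is bounded, $\bar Y\to0$ in $\mu$-probability. Also $\E_\mu\bar Y^2\le\E_{\bar\mu}Y^2\le C_\varphi$. So $\E_\mu|\bar Y|\to0$, which proves \eqref{eq:BG}.

All jumps of $X(\varphi)$ are $O(N^{-1/2})$, and $\cQ(\varphi)$ is bounded. Hence
\[
Le^{iX(\varphi)}=e^{iX(\varphi)}\big(iLX(\varphi)-\tfrac12\cQ(\varphi)\big)+O(N^{-1/2}).
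\]
Moreover $\cQ(\varphi)\to\cQ_\infty(\varphi)$ in $\nu$-probability, and so in $\mu$-probability. By \eqref{eq:subg}, each mode $X_k$ has bounded second moment. Take any subsequential limit of the joint law of the modes, and let $\mathcal A=\gamma-\Delta$. Stationarity, \eqref{eq:drift} and \eqref{eq:BG} show that the limit satisfies
\[
\E\Big[e^{iX(\varphi)}\big(iX(\mathcal A\varphi)+\tfrac12\cQ_\infty(\varphi)\big)\Big]=0
\]
for every real trigonometric polynomial $\varphi$. Thus $\psi(t)=\E\exp\big(iX(e^{-t\mathcal A}\varphi)\big)$ solves $\psi'=\frac12\cQ_\infty(e^{-t\mathcal A}\varphi)\psi$, with $\psi(\infty)=1$. It follows that
\[
\psi(0)=\exp\Big(-\frac12\sum_k(1+\kappa_k)|\hat\varphi(k)|^2\Big).
\]

Distinct modes are orthogonal under $\mu$, by translation invariance. So second moments converge by Lemma \ref{lem:modes}. Both statements extend to Riemann integrable $\varphi$ by approximation in $L^2(\TT^d)$ and \eqref{eq:subg}.

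\medskip
\noindent\textbf{Step 3.} Fix $K$. We prove a local limit theorem for the counts. Let $Z_B=|B|^{-1/2}\sum_{x\in B}\omega_x$. Let $\pi$ and $\pi^0$ be the laws of the counts under $\mu$ and $\nu$, so that $\pi=\bar f\pi^0$. Fix a block $B$, and let $z^+$ be $z$ with $z_B$ increased by one.

Take a uniform configuration with good counts $z$, and fill a uniformly chosen empty site of $B$. The result is uniform with counts $z^+$. By the triangle inequality in $L^2$,
\[
\Big(\sqrt{\bar f(z^+)}-\sqrt{\bar f(z)}\Big)^2\le\frac C{|B|}\sum_{x\in B}\E_\nu\big[(\nabla_x\sqrt f)^2\mid z\big].
\]
For good $z$, the binomial ratio $\pi^0(z^+)/\pi^0(z)$ is bounded and equals $1+O\big((1+|Z_B|)/\sqrt{|B|}\big)$. The values of $\pi(z)$ and $\pi(z^+)$ for all other $z$ have exponentially small sum, by Proposition \ref{prop:static}. Therefore
\begin{equation}\label{eq:fisher}
\sum_z\Big(\sqrt{\pi(z^+)}-\sqrt{\pi(z)}\Big)^2\le\frac{C_K}N\big(1+\cD+\E_\mu Z_B^2\big)\le\frac{C_K}N .
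\end{equation}

The vector $Z=(Z_B)$ lives on a lattice with mesh of order $N^{-1/2}$. Spread the mass of each lattice point uniformly over its cell. This gives densities $p_n$ under $\mu$ and $p_n^0$ under $\nu$. By de Moivre--Laplace, the $p_n^0$ are bounded and converge locally uniformly to the standard Gaussian density $p^0$. By Step 2, $p_n$ converges weakly, with second moments, to a nondegenerate Gaussian density $p$.

By \eqref{eq:fisher}, the multilinear interpolation of $\sqrt{p_n}$ is bounded in the Sobolev space $H^1$. It is within $o(1)$ of $\sqrt{p_n}$ in $L^2$, and their $L^s$ norms are comparable for each $s$. The theorems of Rellich and Sobolev now show that $p_n\to p$ in $L^1$, and also in $L^{1+\delta}$ for some $\delta>0$.

Hence $\int p_n\log^+p_n\to\int p\log^+p$. Applying Fatou's lemma to the negative part gives $\limsup_n\int p_n\log p_n\le\int p\log p$. By Stirling's formula, $|\log p_n^0(y)|\le C_K(1+|y|^2)$ on the support of $p_n$. Since second moments converge, $\int p_n\log p_n^0\to\int p\log p^0$. Together with lower semicontinuity of relative entropy, this gives
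\begin{equation}\label{eq:blockent}
H(\bar\mu\mid\nu)=\int p_n\log\frac{p_n}{p_n^0}\ \longrightarrow\ \int p\log\frac p{p^0}.
\end{equation}
Put $\Lambda^{(K)}=p/p^0$. Since $\bar f=p_n(Z)/p_n^0(Z)$, we also get $\bar f-\Lambda^{(K)}(Z)\to0$ in $\nu$-probability.

\medskip
\noindent\textbf{Step 4.} Let $K\to\infty$ along powers of two. Evaluated at the normalized integrals of the field over the cubes, $\Lambda^{(K)}$ is the conditional expectation of $\Lambda$ under $\mathbf Q$ given these integrals. By martingale convergence it tends to $\Lambda$, and the limit in \eqref{eq:blockent} increases to $H(\mathbf P\mid\mathbf Q)$. Now $H=H(\mu\mid\bar\mu)+H(\bar\mu\mid\nu)$, so \eqref{eq:coarse} proves (ii). The formula for $H(\mathbf P\mid\mathbf Q)$ is the sum of the Gaussian relative entropies of the Fourier modes.

For (iii), write
\[
f-\Lambda_M(X)=(f-\bar f)+\big(\bar f-\Lambda^{(K)}(Z)\big)+\big(\Lambda^{(K)}(Z)-\Lambda_M(X)\big).
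\]
The first term is small in $L^1(\nu)$ for large $K$, by \eqref{eq:coarse}. The second vanishes by Step 3. By the classical central limit theorem, the third converges in law to the same expression under $\mathbf Q$, which is small for large $K$ and $M$. This proves the first claim of (iii).

In particular, the law of $f$ under $\nu$ converges to that of $\Lambda$ under $\mathbf Q$. As $\Lambda$ is positive and has mean one, Le Cam's first lemma gives mutual contiguity. Finally, the total variation distance is $\E_\nu(1-f)^+$, which converges to $\E_{\mathbf Q}(1-\Lambda)^+$. \qed

\section{Singularity in high dimensions}

In this section we fix $m=m_0$ and assume the hypotheses of Theorem \ref{thm:high}.

\begin{lemma}\label{lem:lower}
We have $\|\Phi\|^2\ge a_n/C$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Let $d\ge5$. As $V\ne0$ is the sum of the translates of a fixed local function, $\|V\|^2\ge N/C$. On polynomials $m-\cS$ has norm at most $Cn^2$. So $\|\Phi\|^2\ge n^{d-4}/C$.

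Let $d=4$. Since $\omega_0^2$ is an affine function of $\omega_0$,
\[
0=\E_\nu\cG(\omega_0^2)=2h_{\{0\}}+\E_\nu c/\chi .
\]
For $y\ne0$ we have $V_{\{0,y\}}=\E_\nu\cG(\omega_0\omega_y)=h_{\{y\}}+h_{\{-y\}}$. Therefore
\[
\sum_{y\ne0}V_{\{0,y\}}=2(-\gamma-h_{\{0\}})=2\sigma\ne0 .
\]

For a small fixed $\delta>0$, put
\[
g(x)=\frac1N\sum_{0<|k|\le\delta n}\frac{\cos(2\pi k\cdot x/n)}{|k|^4},\qquad P=\sum_{x\ne y}g(x-y)\,\omega_x\omega_y .
\]
Only boundedly many $y$, all within sup-distance $r$ of the origin, have $V_{\{0,y\}}\ne0$. So
\[
|\ip VP|=\bigg|\sum_{0<|k|\le\delta n}|k|^{-4}\sum_{y\ne0}V_{\{0,y\}}\cos(2\pi k\cdot y/n)\bigg|\ge\frac{\log n}C .
\]

By Parseval's identity, $\|P\|\le C$ and $N\sum_x(n^2\Delta g(x))^2\le C\log n$. The polynomial $\cS P$ has kernel $2n^2\Delta g(x)$, except that for $|x|=1$ one subtracts $2n^2(g(0)-g(x))=O(n^{-2})$. This correction has norm $O(1)$. Thus $\|(m-\cS)P\|\le C\sqrt{\log n}$. Since $\ip VP=\ip\Phi{(m-\cS)P}$, the lemma follows.
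\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
By \eqref{eq:response} with $P=\Phi$, and by Lemma \ref{lem:compare},
\[
\|\Phi\|^2\le|\E_\mu\Phi|+C\big(H+\sqrt{a_nH}\big)\le C\big(H+\sqrt{a_nH}\big).
\]
Lemma \ref{lem:lower} then gives $H\ge a_n/C$.

For singularity, fix $K$ and put $\Xi=\sum W_{xy}(\nabla_{xy}\Phi)^2$. The operator $\sum W_{xy}\nabla_{xy}$ has norm at most $C$ on polynomials. Hence
\begin{equation}\label{eq:form}
\sum W_{xy}\,\E_\nu[\nabla_{xy}g\,\nabla_{xy}\Phi]\le C\sqrt{a_n}\,(\E_\nu g^2)^{1/2}\quad\text{for all }g,
\end{equation}
and in particular $\E_\nu\Xi\le Ca_n$. By the spectral gap, \eqref{eq:bar} and Lemma \ref{lem:lower}, $\E_\nu\Xi\ge\|\Phi-\bar\Phi\|^2\ge a_n/C$ for large $n$. These constants do not depend on $K$.

With $J_{xy}=\sum_{S\ni x,y}|\Phi_S|$ as before, $|\nabla_v\nabla_{xy}\Phi|\le C(J_{vx}+J_{vy})$ for every site $v$. The row sums of $J$ and $W$ are bounded. By Cauchy--Schwarz,
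\[
\E_\nu(\nabla_v\Xi)^2\le C\sum W_{xy}(J_{vx}+J_{vy})\,\E_\nu(\nabla_{xy}\Phi)^2 .
\]
Sum over $v$ and use the Efron--Stein inequality to get $\|\Xi\|^2\le Ca_n$. Since $a_n\to\infty$, we conclude that $\Xi\ge a_n/C$ with $\nu$-probability tending to one.

Now take $g=f/(1+f)$ in \eqref{eq:form}, and write $\phi=\nabla_{xy}\Phi$. We have $\sqrt{f(\eta^{xy})}=e^{\phi/2}(\sqrt f+\xi_{xy})$, and $s\mapsto s^2/(1+s^2)$ is Lipschitz. Since $|\phi|\le C$,
\[
\phi\,\nabla_{xy}g\ge\phi\Big(\frac{fe^\phi}{1+fe^\phi}-\frac f{1+f}\Big)-C|\phi\,\xi_{xy}|\ge\frac{\phi^2f}{C(1+f)^2}-C|\phi\,\xi_{xy}| .
\]
Sum with the weights $W_{xy}$. By \eqref{eq:form}, Lemma \ref{lem:long} and Cauchy--Schwarz,
\[
\E_\nu\Big[\frac{\Xi f}{(1+f)^2}\Big]\le C\sqrt{a_n}+\frac{Ca_n}K .
\]
Hence $\limsup_n\E_\nu[f/(1+f)^2]\le C/K$ for every $K$, so this limit is zero. Since $\E_\nu f=1$, it follows that $f\to0$ in $\nu$-probability. Thus $\E_\nu(1-f)^+\to1$.
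\end{proof}

\begin{thebibliography}{GJMM22}

\bibitem[BD22]{BD} T. Bodineau and B. Dagallier. Large deviations for out of equilibrium correlations in the symmetric simple exclusion process. arXiv:2212.11561.

\bibitem[BDKY15]{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.} 43, 2015.

\bibitem[CLT26]{CLT} L. Cardoso, C. Landim and K. Tsunoda. Critical stationary fluctuations in reaction--diffusion processes. arXiv:2603.09039.

\bibitem[DFL86]{DFL} A. De Masi, P. A. Ferrari and J. L. Lebowitz. Reaction-diffusion equations for interacting particle systems. \emph{J. Stat. Phys.} 44, 1986.

\bibitem[DL25]{DL} B. Dagallier and C. Landim. Critical dynamical fluctuations in reaction-diffusion processes. arXiv:2505.20008.

\bibitem[DLS07]{DLS} B. Derrida, J. L. Lebowitz and E. R. Speer. Entropy of open lattice systems. \emph{J. Stat. Phys.} 126, 2007.

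\bibitem[DS87]{DS} P. Diaconis and M. Shahshahani. Time to reach stationarity in the Bernoulli--Laplace diffusion model. \emph{SIAM J. Math. Anal.} 18, 1987.

\bibitem[FUY96]{FUY} T. Funaki, K. Uchiyama and H.-T. Yau. Hydrodynamic limit for lattice gas reversible under Bernoulli measures. In \emph{Nonlinear Stochastic PDEs}. Springer, 1996.

\bibitem[GJMM22]{GJMM} P. Gon\c{c}alves, M. Jara, R. Marinho and O. Menezes. CLT for NESS of a reaction-diffusion model. arXiv:2211.04835.

\bibitem[GPV88]{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118, 1988.

\bibitem[JM18a]{JM1} M. Jara and O. Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.

\bibitem[JM18b]{JM2} M. Jara and O. Menezes. Non-equilibrium fluctuations for a reaction-diffusion model via relative entropy. arXiv:1810.03418.

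\bibitem[KL99]{KL} C. Kipnis and C. Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.

\bibitem[KOV89]{KOV} C. Kipnis, S. Olla and S. R. S. Varadhan. Hydrodynamics and large deviation for simple exclusion processes. \emph{Comm. Pure Appl. Math.} 42, 1989.

\bibitem[KV86]{KV} C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104, 1986.

\bibitem[Lig85]{Liggett} T. M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem[LS26]{LS} C. Landim and S. Sethuraman. Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$. arXiv:2609.37897.

\bibitem[LT18]{LT} C. Landim and K. Tsunoda. Hydrostatics and dynamical large deviations for a reaction-diffusion model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54, 2018.

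\bibitem[LY98]{LY} T.-Y. Lee and H.-T. Yau. Logarithmic Sobolev inequality for some models of random walks. \emph{Ann. Probab.} 26, 1998.

\bibitem[Mar96]{Marton} K. Marton. A measure concentration inequality for contracting Markov chains. \emph{Geom. Funct. Anal.} 6, 1996.

\bibitem[O'D14]{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[Yau91]{Yau} H.-T. Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. \emph{Lett. Math. Phys.} 22, 1991.

\end{thebibliography}

\end{document}
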